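\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veck}{\boldsymbol{k}}
\newcommand{\vecs}{\boldsymbol{s}}
\newcommand{\vecxi}{\boldsymbol{\xi}}
\newcommand{\vecnu}{\boldsymbol{\nu}}
\newcommand{\vecell}{\boldsymbol{\ell}}

\begin{document}

\title[A short proof for $S_{0,0}$ class symbols of limited smoothness]
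{A short proof of the boundedness of multilinear pseudo-differential
operators with $S_{0,0}$ class symbols of limited smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
T.~Kato proved that multilinear pseudo-differential operators of
$S_{0,0}$-type and of critical order are bounded between local Hardy spaces
under Besov type conditions on the symbol with sharp smoothness indices.
We give a short proof of this theorem. A single argument covers every target
exponent $0<p\le\infty$, and it uses neither Wiener amalgam embeddings nor
duality.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $n$ and $N$ be positive integers, and write
$\vecxi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$. A symbol
$\sigma\in L^\infty((\R^n)^{N+1})$ determines the $N$-linear
pseudo-differential operator
\[
T_\sigma(f_1,\dots,f_N)(x)
=\frac{1}{(2\pi)^{Nn}}\int_{(\R^n)^N}
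e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\vecxi)
\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\vecxi,
\qquad f_j\in\calS(\R^n).
\]
For a class $\mathcal A$ of symbols, the notation
$\op(\mathcal A)\subset B(X_1\times\dots\times X_N\to Y)$ means that every
$\sigma\in\mathcal A$ satisfies
$\|T_\sigma(f_1,\dots,f_N)\|_Y\le C_\sigma\prod_j\|f_j\|_{X_j}$ for Schwartz
functions $f_j$. Our spaces will be the local Hardy spaces $h^p$ and the space
$bmo$; see Subsection \ref{subsecSpaces}.

A smooth symbol belongs to the H\"ormander class $S^m_{0,0}(\R^n,N)$ if it and
each of its derivatives are $O(\langle\vecxi\rangle^m)$, where
$\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. The linear theory is due to
Calder\'on and Vaillancourt \cite{CV}, Fefferman \cite{Fefferman}, Coifman and
Meyer \cite{CM}, Miyachi \cite{Miyachi}, and P\"aiv\"arinta and Somersalo
\cite{PS}.

\begin{thmA}
For $0<p<\infty$, one has $\op(S^m_{0,0}(\R^n,1))\subset B(h^p\to h^p)$
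exactly when $m\le-n|1/p-1/2|$. The same is true for $p=\infty$ with $bmo$ in
place of $h^p$.
\end{thmA}

B\'enyi and Torres \cite{BT} found that order zero does not suffice for bilinear
operators. The critical order was identified by Miyachi and Tomita \cite{MT}
for $N=2$, and by Kato, Miyachi, and Tomita \cite{KMT-JFA} in general.

\begin{thmB}
For $N\ge2$ and $p,p_1,\dots,p_N\in(0,\infty]$ with $1/p=\sum_j1/p_j$, one has
$\op(S^m_{0,0}(\R^n,N))\subset B(h^{p_1}\times\dots\times h^{p_N}\to h^p)$
exactly when
\[
m\le\min\Big\{\frac np,\frac n2\Big\}
-\sum_{j=1}^N\max\Big\{\frac n{p_j},\frac n2\Big\}.
\]
\end{thmB}

One may ask how many derivatives of the symbol these theorems need. For
Theorem A this was studied in \cite{Miyachi}. For Theorem B, the range
$p\le2\le p_1,\dots,p_N$ was treated in \cite{KMT-JPDOA,KMT-JMSJ}, and the full
range by Kato \cite{Kato}, in terms of the following class. Fix
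$\psi_0,\psi\in\calS(\R^n)$, supported in $\{|\xi|\le2\}$ and
$\{1/2\le|\xi|\le2\}$ respectively, such that $\psi_0$ and the functions
$\psi_k=\psi(2^{-k}\cdot)$, $k\ge1$, add up to $1$. For
$\veck=(k_0,\dots,k_N)\in\N_0^{N+1}$, where $\N_0=\{0,1,2,\dots\}$, put
\[
\Delta_{\veck}\sigma
=\psi_{k_0}(D_x)\psi_{k_1}(D_{\xi_1})\cdots\psi_{k_N}(D_{\xi_N})\sigma .
\]
The norm of $L^2_{ul}$ is the supremum of the $L^2$ norms over the unit cubes
centered at lattice points.

\begin{defn}\label{defClass}
Let $m\in\R$, $\vecs=(s_0,\dots,s_N)\in[0,\infty)^{N+1}$, and $0<\tau<\infty$.
A symbol $\sigma\in L^\infty((\R^n)^{N+1})$ belongs to
$S^m_{0,0}(\vecs,\tau;\R^n,N)$ if
\[
\sum_{\veck\in\N_0^{N+1}}\Big(2^{\vecs\cdot\veck}
\operatorname*{ess\,sup}_{x\in\R^n}
\big\|\langle\cdot\rangle^{-m}\Delta_{\veck}\sigma(x,\cdot)
\big\|_{L^2_{ul}((\R^n)^N)}\Big)^\tau<\infty .
\]
\end{defn}

\begin{thm}[{Kato \cite[Theorem 1.2]{Kato}}]\label{thmMain}
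Suppose that $N\ge2$ and that $p,p_1,\dots,p_N\in(0,\infty]$ satisfy
$1/p=\sum_j1/p_j$. Put
\[
s_0=\min\Big\{\frac np,\frac n2\Big\},\qquad
s_j=\max\Big\{\frac n{p_j},\frac n2\Big\}\quad(1\le j\le N),\qquad
m=s_0-\sum_{j=1}^Ns_j .
\]
Then
\[
\op\big(S^m_{0,0}(\vecs,\min\{1,p\};\R^n,N)\big)
\subset B(h^{p_1}\times\dots\times h^{p_N}\to h^p).
\]
Any factor $h^{p_j}$ with $p_j=\infty$ may be replaced by $bmo$.
\end{thm}

The numbers $m,s_0,\dots,s_N$ cannot be improved \cite[Section 6]{Kato}. Our
purpose is to give a simpler proof of Theorem \ref{thmMain}.

The proof in \cite{Kato}, the only earlier one known to us, splits each $f_j$
into smooth pieces with frequencies in unit cubes. It imports the sharp
embeddings of $h^p$ into Wiener amalgam spaces \cite{CKS,GWYZ} and two weighted
multilinear inequalities on $\Z^n$ \cite{KMT-JFA}. It also needs a special
partition of unity, a pointwise estimate of Nikol'skij type, the short-time
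Fourier transform, and an inequality of Hausdorff--Young type for the dual
function. The ranges $p<2$, $2\le p<\infty$, and $p=\infty$ are handled
separately.

All of this can be avoided by localizing in space first. The operator
$T_{\Delta_{\veck}\sigma}$ has a kernel supported near the diagonal, so on a
ball of fixed size we may replace the $f_j$ by cut-offs. These lie in
$L^2$-Sobolev spaces, where frequencies can be separated by characteristic
functions. On a product of dyadic annuli, the Cauchy--Schwarz inequality gives
an $L^\infty$ bound, and Plancherel's theorem then gives a local $L^2$ bound for
the same function. H\"older's inequality supplies the exponents in between, and
the pieces are summed by a geometric series. Beyond elementary real and Fourier
analysis, we quote only the Hardy--Littlewood maximal theorem, the grand maximal
characterization of $h^p$, and, for $bmo$, the John--Nirenberg inequality.

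Several ingredients come from earlier work. The reduction to symbols with compact
spectrum is due to Boulkhemair \cite{Boulkhemair}, and we keep it as it stands in
\cite{Kato}. Orthogonality with respect to $\xi_1+\dots+\xi_N$ is used, in dual
form, in \cite{KMT-JPDOA,KMT-JMSJ,Kato}, and inequality \eqref{eqOutput} below is
the argument of \cite[Section 2.3]{KMT-JMSJ}. For smooth symbols, Shida
\cite{Shida} combines dyadic decompositions with lattice point counting, within
the Wiener amalgam framework. Spatial localization is a standard device; for
smooth multilinear symbols see, for example, \cite{PT,CDY}. Lemma
\ref{lemSobolev} is a local form of a classical Sobolev embedding (see
\cite{Jawerth}), and we prove it by balancing two bounds in the manner of Hedberg
\cite{Hedberg}. Our contribution is the reduction of the whole theorem to Lemma
\ref{lemCore}, together with the direct proof of that lemma.

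Section \ref{secPre} fixes notation and states the quoted facts. Section
\ref{secMain} gives a slightly more general theorem and reduces it to a key
proposition. Two lemmas are proved in Section \ref{secLemmas}, and the
proposition is deduced from them in Section \ref{secProof}.

\section{Preliminaries}\label{secPre}

\subsection{Notations}
We use $\calF f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and
$\psi(D)f=\calF^{-1}[\psi\widehat f\,]$. The closed ball in $\R^n$ with center
$y$ and radius $R$ is $B(y,R)$, and $B_R=B(0,R)$. We put $Q=[-1/2,1/2)^n$ and
$\theta_t=t^{-n}\theta(\cdot/t)$. The constants implicit in $\lesssim$ and
$\approx$ depend only on $n$, $N$, the exponents, and the fixed auxiliary
functions.

\subsection{Function spaces}\label{subsecSpaces}
The annuli $A_\ell=\{\xi:2^\ell\le\langle\xi\rangle<2^{\ell+1}\}$, $\ell\in\N_0$,
partition $\R^n$. We take the Sobolev norm of order $s\in\R$ in the form
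\[
\|g\|_{L^2_s}
=\Big(\sum_{\ell\ge0}2^{2\ell s}\|\widehat g\|_{L^2(A_\ell)}^2\Big)^{1/2}.
\]

Fix a nonnegative $\phi\in C^\infty(\R^n)$ with $\supp\phi\subset B_1$ and
$\int\phi=1$. Then $|\widehat\phi|\ge\cos1>1/2$ on $B_1$. For $0<p\le\infty$,
the quasi-norm of $h^p$ is
\[
\|f\|_{h^p}=\|M_\phi f\|_{L^p},\qquad M_\phi f=\sup_{0<t<1}|\phi_t*f| .
\]
Other Schwartz functions with nonzero integral give equivalent quasi-norms. For
$f\in\calS$ we have $|f|\le M_\phi f$, and $h^p=L^p$ when $p>1$.

For $d\in\N_0$, the local grand maximal function is
\[
f^*(x)=\sup\big\{|\theta_t*f(x)|:\ 0<t<1,\ \theta\in C^\infty,\
\supp\theta\subset B_2,\
\max_{|\alpha|\le d}\|\partial^\alpha\theta\|_{L^\infty}\le1\big\}.
\]
By Goldberg \cite[Theorem 1]{Goldberg}, if $0<p<\infty$ and $d$ is large enough
in terms of $n$ and $p$, then
\begin{equation}\label{eqGrand}
\|f^*\|_{L^p}\lesssim\|f\|_{h^p}.
\end{equation}
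We use this only for those $p_j$ which are less than $2$, and we fix one $d$ that
works for all of them.

With $I$ running over cubes and $f_I$ denoting the mean of $f$ on $I$, the norm
of $bmo$ is
\[
\|f\|_{bmo}=\sup_{|I|\le1}\frac1{|I|}\int_I|f-f_I|
+\sup_{|I|\ge1}\frac1{|I|}\int_I|f| .
\]
If $|I|=1$, then $|f_I|\le\|f\|_{bmo}$, and
$\|f-f_I\|_{L^2(I)}\lesssim\|f\|_{bmo}$ by the John--Nirenberg inequality
\cite{JN}. Covering a ball by unit cubes, we get
\begin{equation}\label{eqBmo}
\|f\|_{L^2(B(y,R))}\lesssim R^{n/2}\|f\|_{bmo},\qquad y\in\R^n,\ R\ge1 .
\end{equation}

\section{Main result}\label{secMain}

\subsection{Refined version of the main theorem}
The proof allows more general weights and exponents with no additional step. For
the rest of the paper, let $N\ge2$ and
\[
0<p_j\le\widetilde p_j\le\infty,\qquad
\frac1p=\sum_{j=1}^N\frac1{\widetilde p_j},\qquad
q=\max\{p,2\},\qquad q_j=\min\{p_j,2\},
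\]
and set
\begin{equation}\label{eqS}
s_0=\frac nq,\qquad
s_j=\frac n{q_j}-\frac n{p_j}+\frac n{\widetilde p_j}\quad(1\le j\le N).
\end{equation}
Let $W(\vecxi)=\langle\vecxi\rangle^{m_0}\prod_{j=1}^N\langle\xi_j\rangle^{m_j}$,
where the real numbers $m_0,\dots,m_N$ satisfy
\begin{equation}\label{eqM}
\delta_j:=m_j+\frac n{q_j}>0\quad(1\le j\le N),\qquad
m_0+\delta_1+\dots+\delta_N=\frac nq .
\end{equation}
We abbreviate
\[
|\sigma|_W=\operatorname*{ess\,sup}_{x\in\R^n}
\|W^{-1}\sigma(x,\cdot)\|_{L^2_{ul}((\R^n)^N)} .
\]
When $p_j=\infty$, the symbol $\|f_j\|_{h^{p_j}}$ may be read as $\|f_j\|_{bmo}$
everywhere below.

\begin{thm}\label{thmRefined}
Let $\tau=\min\{1,p\}$. For $\sigma\in L^\infty((\R^n)^{N+1})$ and
$f_1,\dots,f_N\in\calS(\R^n)$,
\[
\|T_\sigma(f_1,\dots,f_N)\|_{h^p}\lesssim
\Big(\sum_{\veck\in\N_0^{N+1}}
\big(2^{\vecs\cdot\veck}|\Delta_{\veck}\sigma|_W\big)^\tau\Big)^{1/\tau}
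\prod_{j=1}^N\|f_j\|_{h^{p_j}} .
\]
\end{thm}

Theorem \ref{thmMain} is the case $\widetilde p_j=p_j$, $m_1=\dots=m_N=0$,
$m_0=m$. In that case $\delta_j=s_j=n/q_j$.

Theorem \ref{thmRefined} also contains the refinement \cite[Theorem 3.2]{Kato},
which allows product weights and $1/p\le\sum_j1/p_j$. To see this, take
$1/\widetilde p_j=c/p_j$ with a suitable $c\in[0,1]$. Take $m_0=0$ if $p<\infty$,
and $m_1=\dots=m_N=0$ if $p=\infty$. For $j\ge1$, the indices \eqref{eqS} satisfy
$s_j\le n/q_j$ always, and $s_j\le n/2$ when $p\ge2$, since then
$\widetilde p_j\ge2$. Thus they do not exceed the indices assumed there.

\subsection{Key proposition}

\begin{prop}\label{propKey}
Let $R_0,\dots,R_N\ge1$, and let $\sigma$ be a bounded continuous symbol such that
\begin{align}
\supp\calF[\sigma(\cdot,\vecxi)]&\subset B_{R_0}
&&\text{for every }\vecxi\in(\R^n)^N,\label{eqSpecX}\\
\supp\calF[\sigma(x,\cdot)]&\subset B_{R_1}\times\dots\times B_{R_N}
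&&\text{for every }x\in\R^n.\label{eqSpecXi}
\end{align}
Then, for $f_1,\dots,f_N\in\calS(\R^n)$,
\[
\|T_\sigma(f_1,\dots,f_N)\|_{h^p}\lesssim
R_0^{s_0}\,|\sigma|_W\prod_{j=1}^NR_j^{s_j}\|f_j\|_{h^{p_j}} .
\]
\end{prop}

\subsection{Proof of Theorem \ref{thmRefined}}
The symbol $\Delta_{\veck}\sigma$ is the convolution of $\sigma$ with the tensor
product of the functions $\calF^{-1}\psi_{k_j}$. Hence it satisfies the hypotheses
of Proposition \ref{propKey} with $R_j=2^{k_j+1}$.

Since $\sum_{k\le J}\psi_k=\psi_0(2^{-J}\cdot)$, the sum of the
$\Delta_{\veck}\sigma$ over $\veck\in\{0,\dots,J\}^{N+1}$ is the convolution of
$\sigma$ with a Schwartz approximate identity. As $J\to\infty$, it converges to
$\sigma$ boundedly and almost everywhere. By dominated convergence, the
corresponding sums of $\phi_t*T_{\Delta_{\veck}\sigma}(f_1,\dots,f_N)$ converge
pointwise to $\phi_t*T_\sigma(f_1,\dots,f_N)$. Therefore
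\[
M_\phi T_\sigma(f_1,\dots,f_N)
\le\sum_{\veck}M_\phi T_{\Delta_{\veck}\sigma}(f_1,\dots,f_N).
\]
The theorem now follows from Proposition \ref{propKey} and the subadditivity of
$\|\cdot\|_{L^p}^\tau$. \qed

\section{Lemmas for the proof of Proposition \ref{propKey}}\label{secLemmas}

The first lemma accounts for the critical order and for the index $s_0$. It
requires no smoothness in $\vecxi$.

\begin{lem}\label{lemCore}
Let $\sigma$ be a bounded continuous symbol satisfying \eqref{eqSpecX} with
$R_0\ge1$. Then, for $y\in\R^n$ and $g_1,\dots,g_N\in\calS(\R^n)$,
\[
\|T_\sigma(g_1,\dots,g_N)\|_{L^q(B(y,2))}\lesssim
R_0^{n/q}\,|\sigma|_W\prod_{j=1}^N\|g_j\|_{L^2_{n/2-n/q_j}} .
\]
\end{lem}

\begin{proof}
We may assume $|\sigma|_W=1$. Put $G(\vecxi)=\prod_j\widehat{g_j}(\xi_j)$. For a
bounded measurable set $E\subset(\R^n)^N$, let $c(E)$ be the number of cubes
$\vecnu+Q^N$, $\vecnu\in(\Z^n)^N$, that meet $E$, and let
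\[
u_E(x)=\frac1{(2\pi)^{Nn}}\int_E
e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\vecxi)G(\vecxi)\,d\vecxi .
\]
Fix $\vecell\in\N_0^N$, and write $\ell_*=\max_j\ell_j$ and
$P=P_{\vecell}=A_{\ell_1}\times\dots\times A_{\ell_N}$. On $P$ we have
$W\approx w:=2^{\ell_*m_0}\prod_j2^{\ell_jm_j}$.

\smallskip
\emph{Step 1: the $L^\infty$ bound.} For $E\subset P$, we have
$\|\sigma(x,\cdot)\|_{L^2(E)}\lesssim w\,c(E)^{1/2}$ for almost every $x$. The
Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eqCS}
\|u_E\|_{L^\infty}\lesssim w\,c(E)^{1/2}\|G\|_{L^2(E)} .
\end{equation}
Since $c(P)\lesssim\prod_j2^{n\ell_j}$, it follows that
\begin{equation}\label{eqInfty}
\|u_P\|_{L^\infty}\lesssim K,\qquad
K:=w\,\|G\|_{L^2(P)}\prod_{j=1}^N2^{n\ell_j/2}.
\end{equation}

\smallskip
\emph{Step 2: the $L^2$ bound.} Partition $P$ into the slabs
\[
E_\mu=\{\vecxi\in P:\ \xi_1+\dots+\xi_N\in R_0(\mu+Q)\},\qquad\mu\in\Z^n,
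\]
of which only finitely many are nonempty. If $\vecnu+Q^N$ meets $E_\mu$, then
$|\nu_j|\lesssim2^{\ell_j}$ for all $j$, and
$|\nu_1+\dots+\nu_N-R_0\mu|\lesssim R_0$. Choose $j_*$ with $\ell_{j_*}=\ell_*$.
Once the $\nu_j$ with $j\ne j_*$ are given, there are $O(R_0^n)$ choices for
$\nu_{j_*}$. Hence
\begin{equation}\label{eqCount}
c(E_\mu)\lesssim(R_02^{-\ell_*})^n\prod_{j=1}^N2^{n\ell_j}.
\end{equation}
Let $\chi(x)=2\widehat\phi((x-y)/2)$, so that $|\chi|\ge1$ on $B(y,2)$ and
$\supp\widehat\chi\subset B_1$. By \eqref{eqSpecX} and Fubini's theorem, the
Fourier transform of $\chi u_{E_\mu}$ is supported in
$B(R_0\mu,(\sqrt n+2)R_0)$. The overlap of these balls is bounded in terms of $n$.
Thus Plancherel's theorem, \eqref{eqCS}, and \eqref{eqCount} yield
\begin{equation}\label{eqTwo}
\|u_P\|_{L^2(B(y,2))}^2
\le\Big\|\sum_\mu\chi u_{E_\mu}\Big\|_{L^2}^2
\lesssim\sum_\mu\|\chi u_{E_\mu}\|_{L^2}^2
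\lesssim\sum_\mu\|u_{E_\mu}\|_{L^\infty}^2
\lesssim(R_02^{-\ell_*})^nK^2 .
\end{equation}

\smallskip
\emph{Step 3: summation.} Since $2\le q\le\infty$, we can combine \eqref{eqInfty}
and \eqref{eqTwo} by means of
$\|u\|_{L^q}\le\|u\|_{L^2}^{2/q}\|u\|_{L^\infty}^{1-2/q}$. With
$a_j(\ell)=2^{\ell(n/2-n/q_j)}\|\widehat{g_j}\|_{L^2(A_\ell)}$, the result is
\begin{equation}\label{eqBlock}
\|u_{P_{\vecell}}\|_{L^q(B(y,2))}\lesssim(R_02^{-\ell_*})^{n/q}K
=R_0^{n/q}\prod_{j=1}^N2^{-\delta_j(\ell_*-\ell_j)}a_j(\ell_j),
\end{equation}
where the equality comes from \eqref{eqM}. Put
$b_j(k)=\sum_{0\le\ell\le k}2^{-\delta_j(k-\ell)}a_j(\ell)$. As $\delta_j>0$,
Young's inequality gives
\[
\|b_j\|_{\ell^\infty}\le\|b_j\|_{\ell^2}\lesssim\|a_j\|_{\ell^2}
=\|g_j\|_{L^2_{n/2-n/q_j}} .
\]
The series $\sum_{\vecell}u_{P_{\vecell}}$ converges uniformly to
$T_\sigma(g_1,\dots,g_N)$, because $\sigma$ is bounded and $G$ is integrable.
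Grouping its terms by the value $k$ of $\ell_*$, and recalling that $N\ge2$, we
obtain
\[
\|T_\sigma(g_1,\dots,g_N)\|_{L^q(B(y,2))}
\lesssim R_0^{n/q}\sum_{k\ge0}\prod_{j=1}^Nb_j(k)
\le R_0^{n/q}\|b_1\|_{\ell^2}\|b_2\|_{\ell^2}\prod_{j=3}^N\|b_j\|_{\ell^\infty}.
\]
This proves the lemma.
\end{proof}

The second lemma bounds the Sobolev norm of a cut-off. Fix
$\eta\in C^\infty(\R^n)$ with $\eta=1$ on $B_4$ and $\supp\eta\subset B_5$.

\begin{lem}\label{lemSobolev}
Let $0<r<2$, $R\ge1$, $y\in\R^n$, and $f\in\calS(\R^n)$. Then
$g=\eta((\cdot-y)/R)f$ satisfies
\[
\|g\|_{L^2_{n/2-n/r}}\lesssim\|f^*\|_{L^r(B(y,7R))}.
\]
\end{lem}

\begin{proof}
Put $F=f^*\one_{B(y,7R)}$. If $0<t<1$ and $|x-z|\le t$, then
\[
\phi_t*g(x)=\theta_t*f(z),\qquad\text{where}\quad
\theta(v)=\phi\Big(v+\frac{x-z}t\Big)\,\eta\Big(\frac{z-tv-y}R\Big).
\]
The function $\theta$ is supported in $B_2$, and it vanishes identically unless
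$z\in B(y,7R)$. Its derivatives up to order $d$ are uniformly bounded, because
$t/R\le1$. Hence $|\phi_t*g(x)|\lesssim F(z)$. We may either take $z=x$ or average
the $r$-th power over $z\in B(x,t)$, and so
\begin{equation}\label{eqMin}
|\phi_t*g(x)|\lesssim\min\{F(x),\,t^{-n/r}\|F\|_{L^r}\}.
\end{equation}
If $\|F\|_{L^r}=0$, this forces $g=0$. Otherwise we normalize $\|F\|_{L^r}=1$.

For $t=2^{-\ell-1}$, we have $|\widehat\phi(t\xi)|\ge1/2$ on $A_\ell$, and thus
$\|\widehat g\|_{L^2(A_\ell)}\lesssim\|\phi_t*g\|_{L^2}$. Writing
$\lambda_\ell=2^{\ell n/r}$, we deduce from \eqref{eqMin} that
\[
\|g\|_{L^2_{n/2-n/r}}^2
\lesssim\int_{\R^n}\sum_{\ell\ge0}
\lambda_\ell^{r-2}\min\{F(x),\lambda_\ell\}^2\,dx .
\]
Since $0<r<2$, the integrand is a sum of two geometric series,
\[
\sum_{\lambda_\ell\le F(x)}\lambda_\ell^r
+F(x)^2\sum_{\lambda_\ell>F(x)}\lambda_\ell^{r-2}\lesssim F(x)^r .
\]
Its integral is therefore $\lesssim1$, as required.
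\end{proof}

\section{Proof of Proposition \ref{propKey}}\label{secProof}

Write $u=T_\sigma(f_1,\dots,f_N)$. By the definition of the Fourier transform of a
distribution,
\[
u(x)=(2\pi)^{-Nn}\big\langle\calF[\sigma(x,\cdot)],\
f_1(x+\cdot)\otimes\dots\otimes f_N(x+\cdot)\big\rangle .
\]
Fix $y\in\R^n$ and let $g_j=\eta((\cdot-y)/R_j)f_j$. For $x\in B(y,2)$, the
functions $f_j(x+\cdot)$ and $g_j(x+\cdot)$ agree on a neighborhood of $B_{R_j}$.
By \eqref{eqSpecXi}, it follows that $u=T_\sigma(g_1,\dots,g_N)$ on $B(y,2)$.

Set $F_j=f_j^*$ if $p_j<2$, and $F_j=|f_j|$ if $p_j\ge2$. We apply Lemma
\ref{lemCore}, and estimate the Sobolev norm of $g_j$ by Lemma \ref{lemSobolev} in
the first case and by Plancherel's theorem in the second. This gives
\begin{equation}\label{eqLocal}
\|u\|_{L^q(B(y,2))}\lesssim
R_0^{s_0}\,|\sigma|_W\prod_{j=1}^N\|F_j\|_{L^{q_j}(B(y,7R_j))},
\qquad y\in\R^n .
\end{equation}
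It remains to take the $L^p$ quasi-norm in $y$.

Consider first the left side. On $B(y,1)$, the function $M_\phi u$ is dominated by
a constant times the Hardy--Littlewood maximal function of $u\one_{B(y,2)}$. That
maximal operator is bounded on $L^q$, because $q\ge2$. Since also $p\le q$,
Fubini's theorem and H\"older's inequality show that
\begin{equation}\label{eqOutput}
\|u\|_{h^p}\approx\big\|\|M_\phi u\|_{L^p(B(y,1))}\big\|_{L^p_y}
\lesssim\big\|\|M_\phi u\|_{L^q(B(y,1))}\big\|_{L^p_y}
\lesssim\big\|\|u\|_{L^q(B(y,2))}\big\|_{L^p_y}.
\end{equation}

For the right side, recall that $q_j\le p_j\le\widetilde p_j$. By Young's
inequality and \eqref{eqS},
\begin{equation}\label{eqInput}
\big\|\|F_j\|_{L^{q_j}(B(y,7R_j))}\big\|_{L^{\widetilde p_j}_y}
=\big\|F_j^{q_j}*\one_{B_{7R_j}}\big\|_{L^{\widetilde p_j/q_j}}^{1/q_j}
\lesssim R_j^{s_j}\|F_j\|_{L^{p_j}}
\lesssim R_j^{s_j}\|f_j\|_{h^{p_j}},
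\end{equation}
where the last step uses \eqref{eqGrand} if $p_j<2$. If $p_j=\infty$, then
$s_j=n/2$, and \eqref{eqBmo} bounds the left side of \eqref{eqInput} by a constant
times $R_j^{s_j}\|f_j\|_{bmo}$.

Finally, insert \eqref{eqLocal} into \eqref{eqOutput}, and use H\"older's
inequality with $1/p=\sum_j1/\widetilde p_j$ followed by \eqref{eqInput}. This
proves Proposition \ref{propKey}, and with it Theorems \ref{thmRefined} and
\ref{thmMain}. \qed

\begin{rem}
The method also gives the improvement stated without proof in
\cite[Remark 3.3]{Kato}: in Theorem \ref{thmRefined}, the norm $|\sigma|_W$ may be
replaced by the smaller one
\[
\sup_{\nu_0\in\Z^n,\ \vecnu\in(\Z^n)^N}
\big\|\|W^{-1}\sigma(x,\cdot)\|_{L^2(\vecnu+Q^N)}\big\|_{L^q_x(\nu_0+Q)} .
\]
The two norms coincide for $q=\infty$, so let $q<\infty$ and normalize the new
norm to be $1$. Only \eqref{eqBlock} needs a new proof. The Cauchy--Schwarz
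inequality, the triangle inequality in $L^{q/2}$, and the decay of $\chi$ give
\eqref{eqCS} with $\|\chi u_E\|_{L^q}$ on the left. If $2^{\ell_*}\le R_0$, the
choice $E=P$ already yields \eqref{eqBlock}. Otherwise only
$O((2^{\ell_*}/R_0)^n)$ slabs are nonempty, and with $1/q+1/q'=1$ we have
\begin{align*}
\|\chi u_P\|_{L^q}
&\lesssim\Big(\sum_\mu\|\chi u_{E_\mu}\|_{L^q}^{q'}\Big)^{1/q'}\\
&\lesssim(2^{\ell_*}/R_0)^{n/2-n/q}
\Big(\sum_\mu\|\chi u_{E_\mu}\|_{L^q}^2\Big)^{1/2}
\lesssim(R_02^{-\ell_*})^{n/q}K .
\end{align*}
The first step is the standard almost orthogonality inequality (compare
\cite[Lemma 6.1]{TVV}). Indeed, take $\omega\in C_0^\infty(\R^n)$ equal to $1$ on
$B_{\sqrt n+2}$. The map $(v_\mu)\mapsto\sum_\mu\omega(D/R_0-\mu)v_\mu$ is bounded
from $\ell^2(L^2)$ to $L^2$ and from $\ell^1(L^\infty)$ to $L^\infty$, uniformly in
$R_0$. By the Riesz--Thorin theorem for mixed norms, it is bounded from
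$\ell^{q'}(L^q)$ to $L^q$, and we apply it to $v_\mu=\chi u_{E_\mu}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BT}
\'A. B\'enyi and R. H. Torres,
Almost orthogonality and a class of bounded bilinear pseudodifferential operators,
Math. Res. Lett. 11 (2004), 1--11.

\bibitem{Boulkhemair}
A. Boulkhemair,
$L^2$ estimates for pseudodifferential operators,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995), 155--183.

\bibitem{CV}
A. P. Calder\'on and R. Vaillancourt,
A class of bounded pseudo-differential operators,
Proc. Nat. Acad. Sci. U.S.A. 69 (1972), 1185--1187.

\bibitem{CDY}
M. Cao, B. Du, and K. Yabuta,
Multi-scale analysis for multilinear operators,
arXiv:2610.16088.

\bibitem{CM}
R. R. Coifman and Y. Meyer,
Au del\`a des op\'erateurs pseudo-diff\'erentiels,
Ast\'erisque 57 (1978).

\bibitem{CKS}
J. Cunanan, M. Kobayashi, and M. Sugimoto,
Inclusion relations between $L^p$-Sobolev and Wiener amalgam spaces,
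J. Funct. Anal. 268 (2015), 239--254.

\bibitem{Fefferman}
C. Fefferman,
$L^p$ bounds for pseudo-differential operators,
Israel J. Math. 14 (1973), 413--417.

\bibitem{Goldberg}
D. Goldberg,
A local version of real Hardy spaces,
Duke Math. J. 46 (1979), 27--42.

\bibitem{GWYZ}
W. Guo, H. Wu, Q. Yang, and G. Zhao,
Characterization of inclusion relations between Wiener amalgam and some classical
spaces,
J. Funct. Anal. 273 (2017), 404--443.

\bibitem{Hedberg}
L. I. Hedberg,
On certain convolution inequalities,
Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Jawerth}
B. Jawerth,
Some observations on Besov and Lizorkin--Triebel spaces,
Math. Scand. 40 (1977), 94--104.

\bibitem{JN}
F. John and L. Nirenberg,
On functions of bounded mean oscillation,
Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{Kato}
T. Kato,
Multilinear pseudo-differential operators with $S_{0,0}$ class symbols of limited
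smoothness,
arXiv:2206.09332.

\bibitem{KMT-JPDOA}
T. Kato, A. Miyachi, and N. Tomita,
Boundedness of bilinear pseudo-differential operators of $S_{0,0}$-type on
$L^2\times L^2$,
J. Pseudo-Differ. Oper. Appl. 12 (2021); arXiv:1901.07237.

\bibitem{KMT-JMSJ}
T. Kato, A. Miyachi, and N. Tomita,
Boundedness of multilinear pseudo-differential operators of $S_{0,0}$-type in
$L^2$-based amalgam spaces,
J. Math. Soc. Japan 73 (2021), 351--388; arXiv:1908.11641.

\bibitem{KMT-JFA}
T. Kato, A. Miyachi, and N. Tomita,
Boundedness of multilinear pseudo-differential operators with symbols in the
H\"ormander class $S_{0,0}$,
J. Funct. Anal. 282 (2022); arXiv:2105.14667.

\bibitem{Miyachi}
A. Miyachi,
Estimates for pseudo-differential operators of class $S_{0,0}$,
Math. Nachr. 133 (1987), 135--154.

\bibitem{MT}
A. Miyachi and N. Tomita,
Calder\'on--Vaillancourt-type theorem for bilinear operators,
Indiana Univ. Math. J. 62 (2013), 1165--1201.

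\bibitem{PS}
L. P\"aiv\"arinta and E. Somersalo,
A generalization of the Calder\'on--Vaillancourt theorem to $L^p$ and $h^p$,
Math. Nachr. 138 (1988), 145--156.

\bibitem{PT}
B. J. Park and N. Tomita,
Sharp maximal function estimates for linear and multilinear pseudo-differential
operators,
arXiv:2310.14275.

\bibitem{Shida}
N. Shida,
Boundedness of multilinear pseudo-differential operators with $S_{0,0}$ class
symbols on Besov spaces,
arXiv:2306.04153.

\bibitem{TVV}
T. Tao, A. Vargas, and L. Vega,
A bilinear approach to the restriction and Kakeya conjectures,
J. Amer. Math. Soc. 11 (1998), 967--1000.

\end{thebibliography}

\end{document}
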